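\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}

\title{Empty boxes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that $n$ points can be placed in the $d$-dimensional unit cube so that all empty axis-parallel boxes have volume $O(d\log d/n)$. This contains the bound $O(d^2\log d/n)$ of Bukh and Chao, and recovers its recent improvement by Wengiel up to a constant factor. The proof uses one explicit lattice, averaging over translates, and a union bound.
\end{abstract}

\section{Introduction}
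\paragraph{Dispersion.}
Throughout, boxes are open and axis-parallel, and logarithms are natural. The \emph{dispersion} of a finite set $P\subset[0,1]^d$ is the largest volume of a box in $[0,1]^d$ that is \emph{empty}, that is, disjoint from $P$. Write $m_d(n)$ for the least dispersion of an $n$-point set.

For fixed $d$, the order of $m_d(n)$ is $1/n$ \cite{rt,dj}, and the difficulty lies in the dependence on $d$. The paper of Aistleitner, Hinrichs and Rudolf \cite{ahr}, which includes a construction of Larcher, places $nm_d(n)$ between $\Omega(\log d)$ and $2^{O(d)}$ for large $n$. Bukh and Chao \cite{bc} made both bounds polynomial. They proved
\[
 \frac{2d}{en}\bigl(1-4dn^{-1/d}\bigr)\leq m_d(n)\leq \frac{8000d^2\log d}{n},
\]
the upper bound being for all $d\geq3$ and $n\geq1$, and suggested $d\log d/n$ as the true order. Recently, Wengiel \cite[Theorem 1.6]{w} showed that $\lim_n nm_d(n)\leq(2+o(1))d\log d$.

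The purpose of this note is to give a simpler proof of the upper bound. To cover both inequalities, we first record a condensed form of the lower-bound argument from \cite{bc}.

\begin{theorem}\label{thm:lower}
For all $d,n\geq 1$ we have $m_d(n)\geq \frac{2d}{en}\bigl(1-2dn^{-1/d}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $d\geq2$ and $n\geq1$. Then some set of at most $n$ points meets every box in $[0,1]^d$ of volume at least $250\,d\log d/n$.
\end{theorem}

Theorem~\ref{thm:upper} is stronger than the upper bound of Bukh and Chao for every $d\geq 3$ and every $n$. It has the order of Wengiel's bound, with a larger leading constant.

\paragraph{Earlier proofs.}
The plan of sorting all boxes into $d^{O(d)}$ types, and then serving all types by a random choice, is from \cite{bc}. There it is applied to Halton points. This requires digit expansions in $d$ prime bases, an approximation of arithmetic progressions, and a second stage with $d+1$ translates.

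The work closest to ours is \cite{w}. Like us, Wengiel takes random cosets in the lattice of a totally real field, and uses Minkowski's theorem to find a lattice vector suited to a given box. His proof (see \cite[Section 1.3]{w}) passes to lattices of fractional ideals, approximates the rescaled boxes on a grid, and classifies them by principal ideals and the action of units. It counts lattice points by a Fourier argument with the codifferent, and takes its fields from a class field tower, with a view to the constant $2$.

We need none of these steps. We shrink a box until two opposite corners $a,b$ are lattice points, and take as its type the pair $\bigl(a,\,1/(b-a)\bigr)$ modulo a sublattice. Boxes of the same type are matched by an explicit affine map. There are few types for the same reason that there are few Farey fractions: distinct fractions with small denominators are far apart.

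\section{Proof of the lower bound (Theorem~\ref{thm:lower})}
\paragraph{A random center.}
Let $P\subset[0,1]^d$ have $n$ points. Put $\eta=(2d/n)^{1/d}$, and define $\delta$ by $2\delta/(1-2\delta)=\eta$. Pick $t$ uniformly in $[\delta,1-\delta]^d$. The $2d$ congruent cones $C_i^{\pm}=\{x:\pm x_i=\|x\|_\infty\}$ cover $\R^d$. Let $r_i^\pm$ be the least of $\delta$ and the numbers $\|p-t\|_\infty$ with $p\in P\cap(t+C_i^\pm)$. Then $B=\prod_i(t_i-r_i^-,t_i+r_i^+)$ is empty and lies in $[0,1]^d$.

For $0<u\leq 1$, the part of a cone where $\|x\|_\infty^d<u\delta^d$ has volume $u(2\delta)^d/2d$. A union bound over $P$ gives
\[
 \Pr\bigl[(r_i^\pm/\delta)^d<u\bigr]\leq n\cdot\frac{u(2\delta)^d}{2d(1-2\delta)^d}=u,
\]
and so $\E\log(\delta/r_i^\pm)^d\leq\int_0^\infty e^{-y}\,dy=1$. Since $r_i^-+r_i^+\geq2\sqrt{r_i^-r_i^+}$, it follows that $\E\log\vol B\geq\log(2\delta)^d-1$. Hence, for some $t$,
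\[
 \vol B\geq\frac{(2\delta)^d}{e}=\frac{2d}{en}(1+\eta)^{-d}\geq\frac{2d}{en}(1-d\eta).
\]
As $2d\leq 2^d$, we have $\eta\leq2n^{-1/d}$, and the theorem follows.

\section{Proof of the upper bound (Theorem~\ref{thm:upper})}
\paragraph{Construction outline.}
We color a lattice periodically, and keep the points of a few random colors. The first stage shows that every large box contains a box with many colors whose two extreme corners are lattice points. The second stage shows that few different sets of colors occur in such boxes. Until the last step, we assume that $d\geq 2$ is a power of two.

Vectors are multiplied, divided and compared coordinatewise, and $1$ also denotes $(1,\dotsc,1)$. Put $N(x)=|x_1x_2\dotsm x_d|$, so that $N(xy)=N(x)N(y)$. For $a<b$, the box $(a,b)=\prod_i(a_i,b_i)$ has volume $N(b-a)$.

If $Z$ is a union of $k$ distinct cosets of a lattice $L\subset\R^d$, its \emph{density} is $\dens Z=k/\det L$. We use two facts about such sets.
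\begin{itemize}
\item \emph{Averaging.} A translate of a bounded measurable set $W$, by a vector uniform in a fundamental domain of $L$, contains $\dens Z\cdot\vol W$ points of $Z$ on average. This holds because the $L$-translates of the domain tile $\R^d$.
\item \emph{Spacing.} If $N(z-z')\geq\varepsilon$ for all distinct $z,z'\in Z$, then a box of volume $\varepsilon$ contains at most one point of $Z$. By averaging, $\dens Z\leq1/\varepsilon$.
\end{itemize}

\paragraph{The lattice.}
We use the Chebyshev--Frolov lattice from numerical integration (see \cite{kou}), and verify the properties that we need.

\begin{claim}\label{cl:lattice}
There is a lattice $\Lambda\subset\R^d$ such that
\begin{enumerate}
\item[(a)] $\Lambda$ contains $1$ and is closed under multiplication;
\item[(b)] $N(x)\geq1$ for all non-zero $x\in\Lambda$;
\item[(c)] every point of $\R^d$ is within $\ell_\infty$-distance $d-\frac12$ of $\Lambda$.
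\end{enumerate}
\end{claim}
\begin{proof}
For $j\geq1$, let $g_j\in\Z[t]$ be the monic polynomial of degree $j$ with $g_j(2\cos\phi)=2\cos j\phi$. The roots of $g_d$ are the distinct numbers $\theta_i=2\cos\frac{(2i-1)\pi}{2d}$, $i=1,\dotsc,d$. From $g_1=t$ and $g_{2j}=g_j^2-2$ we get $g_d\equiv t^d\pmod 2$ and $g_d(0)=\pm2$. So $g_d$ is irreducible by Eisenstein's criterion. Put
\[
 \Lambda=\bigl\{\bigl(g(\theta_1),\dotsc,g(\theta_d)\bigr):g\in\Z[t]\bigr\}.
\]
Then (a) is clear. Dividing by $g_d$, we may restrict to $\deg g<d$. So $\Lambda$ is generated by the $d$ vectors that come from $1,g_1,\dotsc,g_{d-1}$. They are linearly independent, as a non-zero polynomial of degree less than $d$ cannot have $d$ roots. The first vector is $1$ and the others lie in $[-2,2]^d$, so rounding coefficients in this basis gives (c). Finally, $\prod_i g(\theta_i)$ is symmetric in the roots of $g_d$, and hence an integer. For non-zero $g$ of degree less than $d$ it is non-zero by irreducibility, which gives (b).
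\end{proof}

Let $\rho=\dens\Lambda$. Applying averaging to (c), with a closed cube of side $2d-1$, and spacing to (b), we obtain
\begin{equation}\label{eq:rho}
 (2d)^{-d}<\rho\leq1.
\end{equation}
Put $q=24d^3$. The \emph{color} of a point of $\Lambda$ is its class modulo $q\Lambda$. There are $q^d$ colors, and each color class has density $\rho/q^d$. The \emph{palette} of a box is the set of colors of the lattice points in it.

\paragraph{First stage.}
We begin with a crude bound, proved by Minkowski's classical argument. That some bound of this kind holds is known \cite{ss,u}.

\begin{claim}\label{cl:crude}
Every box of volume $(2d)^{2d}$ meets $\Lambda$.
\end{claim}
\begin{proof}
Let the box have center $c$ and side lengths $s=(s_1,\dotsc,s_d)$. The box $(0,s/2d)$ has volume $(2d)^d>1/\rho$, so by averaging one of its translates contains two lattice points. Their difference $v\in\Lambda$ satisfies $0<|v_i|<s_i/2d$ for all $i$, the left inequality being due to (b). By (c), there is $\lambda\in\Lambda$ with $\|\lambda-c/v\|_\infty<d$. Then $|v_i\lambda_i-c_i|<s_i/2$ for all $i$, so the lattice point $v\lambda$ lies in the box.
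\end{proof}

\begin{definition}
A box $(a,b)$ is \emph{good} if $a,b\in\Lambda$, its volume is at most $q^d$, and its palette has at least $\rho q^d/2$ colors.
\end{definition}

\begin{claim}\label{cl:good}
Every box of volume $q^d$ contains a good box.
\end{claim}
\begin{proof}
Let the box be $(x,x+s)$, and put $h=s/6d$. As $N(h)=(2d)^{2d}$, every translate of $(0,h)$ meets $\Lambda$ by Claim~\ref{cl:crude}. Choose lattice points
\[
 a\in(x,\,x+h),\qquad b\in(x+s-h,\,x+s).
\]
By averaging, some box $C=(y,\,y+s-3h)$ contains at least $\rho q^d(1-\frac1{2d})^d\geq\rho q^d/2$ lattice points. Translating $C$ by a lattice vector from $(x-y+h,\,x-y+2h)$, we may assume that $x+h<y<x+2h$. Then $C\subset(a,b)\subset(x,x+s)$. The lattice points in $C$ have distinct colors by spacing, since $N(q\lambda)\geq q^d$ for non-zero $\lambda\in\Lambda$.
\end{proof}

\paragraph{Second stage.}
The next claim is the heart of the proof.

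\begin{claim}\label{cl:palettes}
The good boxes have fewer than $q^{5d}$ different palettes.
\end{claim}
\begin{proof}
Define the \emph{type} of a good box $(a,a+v)$ to be the pair of cosets
\[
 (a+q\Lambda,\ \ 1/v+q\Lambda).
\]
Suppose that $(a,a+v)$ and $(a',a'+v')$ have the same type. Multiplying $1/v-1/v'\in q\Lambda$ by $v'$, we find that $v'/v-1\in q\Lambda$. The map
\[
 x\longmapsto a'+\frac{v'}{v}(x-a)=x+(a'-a)+\Bigl(\frac{v'}{v}-1\Bigr)(x-a)
\]
takes the first box onto the second, and moves each lattice point by an element of $q\Lambda$. So every color in the first box occurs in the second. By symmetry, the two palettes are equal.

It remains to count the types. There are $q^d$ choices for the first coset. Let $Z$ be a union of $k$ distinct cosets of the form $1/v+q\Lambda$, with $v\in\Lambda$ and $0<N(v)\leq q^d$. If $z\in1/v+q\Lambda$ and $z'\in1/v'+q\Lambda$ are distinct points of $Z$, then $vv'(z-z')$ is a non-zero element of $\Lambda$. So $N(z-z')\geq q^{-2d}$ by (b). Spacing gives $k\rho/q^d\leq q^{2d}$, and hence $k\leq q^{3d}/\rho<q^{4d}$ by \eqref{eq:rho}.
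\end{proof}

Choose $\ell=\lceil10d\log q/\rho\rceil$ colors uniformly and independently. They all miss the palette of a given good box with probability at most $(1-\rho/2)^\ell\leq e^{-\rho\ell/2}\leq q^{-5d}$. By Claim~\ref{cl:palettes}, some choice misses none of these palettes. Let $Q$ be the set of lattice points of the chosen colors. By Claim~\ref{cl:good}, the set $Q$ meets every box of volume $q^d$ in $\R^d$. Since $\rho\leq1$,
\[
 \dens Q\leq\frac{\ell\rho}{q^d}\leq\frac{A_d}{q^d},\qquad\text{where }A_d=10d\log(24d^3)+1.
\]

\paragraph{Back to the unit cube.}
By averaging, some closed cube of volume $nq^d/A_d$ contains at most $n$ points of $Q$. Scale this cube onto $[0,1]^d$. We obtain at most $n$ points that meet every box in $[0,1]^d$ of volume at least $A_d/n$.

Now let $d\geq2$ be arbitrary, and let $D$ be the power of two with $d\leq D<2d$. Project the set constructed in dimension $D$ onto the first $d$ coordinates. If a box $B$ is empty for the projection, then $B\times(0,1)^{D-d}$ is empty for the original set, and so $\vol B<A_D/n$. Since $24D^3<192d^3\leq d^{11}$, we have $A_D\leq220d\log d+1\leq250d\log d$. This proves Theorem~\ref{thm:upper}.

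\section{Problems and remarks}
\begin{itemize}
\item The quotient $v'/v$ in Claim~\ref{cl:palettes} is a unit of $\Lambda$. Producing units from congruences between elements of bounded norm is the idea of the classical proof of Dirichlet's unit theorem. The usual condition there is that $v$ and $v'$ have the same norm $M$ and are congruent modulo $M\Lambda$. Here it would bound the number of types only by $d^{O(d^2)}$. Comparing the reciprocals is what gives $d^{O(d)}$ without a count of ideals.

\item When $d$ is a power of two, the set $Q/q$ is periodic, has density $O(d\log d)$, and meets every box of volume $1$ in $\R^d$. In the language of \cite{ss}, it is an align-Danzer set.

\item Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor of order $\log d$ for large $n$. A lattice with a smaller covering radius would not by itself remove this factor from our argument. To keep a constant fraction of the volume in Claim~\ref{cl:good}, we locate the corners to within about $1/d$ of the side lengths, and this already makes $q$ at least of order $d$. Whether the logarithm is necessary remains open.
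\end{itemize}

\begin{thebibliography}{9}
\bibitem{ahr} C.~Aistleitner, A.~Hinrichs and D.~Rudolf. On the size of the largest empty box amidst a point set. \emph{Discrete Appl. Math.} 230 (2017). arXiv:1507.02067.

\bibitem{bc} B.~Bukh and T.-W.~Chao. Empty axis-parallel boxes. \emph{Int. Math. Res. Not. IMRN} (2022). Preprint on arXiv, September 2020.

\bibitem{dj} A.~Dumitrescu and M.~Jiang. On the largest empty axis-parallel box amidst $n$ points. \emph{Algorithmica} 66 (2013). arXiv:0909.3127.

\bibitem{kou} C.~Kacwin, J.~Oettershagen and T.~Ullrich. On the orthogonality of the Chebyshev--Frolov lattice and applications. \emph{Monatsh. Math.} 184 (2017).

\bibitem{rt} G.~Rote and R.~F.~Tichy. Quasi-Monte-Carlo methods and the dispersion of point sequences. \emph{Math. Comput. Modelling} 23 (1996).

\bibitem{ss} D.~Simmons and Y.~Solomon. A Danzer set for axis parallel boxes. \emph{Proc. Amer. Math. Soc.} 144 (2016). arXiv:1409.0926.

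\bibitem{u} M.~Ullrich. A note on the dispersion of admissible lattices. arXiv:1710.08694, 2017.

\bibitem{w} N.~Wengiel. A phase diagram for inverse dispersion. arXiv:2612.14836, 2026.
\end{thebibliography}

\end{document}
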